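\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation and terminology}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pk}{\mathcal{P}_k}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MC}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\congto}{\overset{\cong}{\to}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tg}{tg}
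\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Number fields as 3-manifolds]{Number fields as 3-manifolds:\\ a comparison theorem for primes and knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be a prime number. A model of a number field $F$ is a closed 3-manifold with a knot for each prime not above $\ell$ and a handlebody for each prime above $\ell$, whose Galois group agrees with that of $F$ up to a given $\ell$-class $k$, together with all decomposition groups, inertia groups and Frobenius elements. We prove that a model exists if and only if $F$ contains the $2\ell^k$-th roots of unity. The knots can be chosen to obey the Chebotarev law, and for cyclotomic fields of regular primes the manifold can be the 3-sphere. Modulo $\ell^k$, the id\`elic class field theory of a model is isomorphic to that of $F$.
\end{abstract}

\maketitle

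\footnote[0]{Keywords: arithmetic topology, Galois group, 3-manifold, Chebotarev link, id\`ele.}
\footnote[0]{Mathematics Subject Classification 2020: Primary 57M12, 11R32, Secondary 11R37, 57K30.}

\section{Introduction}

In this paper we attach to a number field an actual 3-manifold and an infinite link, whose Galois theory is isomorphic to that of the field up to a prescribed depth. We also determine exactly which fields admit such a manifold.

Arithmetic topology regards primes as knots \cite{Mor}. Niibo and Ueki \cite{NU} developed an id\`elic class field theory for a 3-manifold with a \emph{very admissible link}, which stands in for the set of all primes. Stronger conditions, such as the Chebotarev law \cite{Maz,McM} and stable genericity \cite{Mih}, make the link resemble the primes more closely, and Gropper, Ueki and Wang \cite{GUW} describe the choice of the right link as a major question of the subject. In these works the two theories run in parallel, with no map between them. Our aim is to provide one.

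Fix a prime number $\ell$ and an integer $k\geq 1$. A \emph{model of $\ell$-class $k$} of a number field $F$ is a closed oriented 3-manifold $M$ with disjoint handlebodies $V_v$, one for each finite prime $v$ of $F$, together with an isomorphism between the maximal quotients of $\ell$-class $k$ of $\Gal(\ol F/F)$ and of the corresponding topological Galois group. The isomorphism must match the local Galois group at $v$ with the fundamental group of $\del V_v$. For $v\nmid \ell$, the handlebody $V_v$ is a tubular neighborhood of a knot $K_v$, whose meridian generates inertia and whose longitude is a Frobenius element. Definition \ref{model} gives the details.

\medskip
\noindent\textbf{Theorem \ref{main}} (The main theorem)\textbf{.}
\emph{A number field $F$ has a model of $\ell$-class $k$ if and only if it contains the $2\ell^k$-th roots of unity. In that case the model can be chosen so that the knots $K_v$, ordered by the norm of $v$, obey the Chebotarev law, and hence form a very admissible link. One can in addition take $M=S^3$ if and only if $\ell$ does not divide the class number of $\O_F[1/\ell]$.}
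\medskip

For example, if $\ell=2$ or $\ell$ is regular, the primes of $\Q(\zeta_{2\ell^k})$ not above $\ell$ form a Chebotarev link in $S^3$, in the complement of one handlebody. Its linking numbers modulo $\ell^k$ are power residue symbols, and the covers of $\ell$-class at most $k$ of its exteriors correspond to the extensions of the field of $\ell$-class at most $k$.

The existence part is a case of a more general comparison theorem (Theorem \ref{comparison}). That theorem also applies to all finite groups of a given prime power exponent, with no bound on the class. As a consequence of the main theorem, the theory of \cite{NU} becomes isomorphic to the theory on which it was patterned.

\medskip
\noindent\textbf{Theorem \ref{idele}} (Comparison of the reciprocity laws)\textbf{.}
\emph{For a model of $\ell$-class $k$, the principal id\`eles, the id\`eles and the global reciprocity map of $M$ with coefficients in $\Z/\ell^k$ are isomorphic to those of $F$ modulo $\ell^k$-th powers.}
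\medskip

The paper is arranged as follows. Section 2 defines levels and models. Section 3 turns the reciprocity law for Brauer groups into a presentation of a Galois group in which the product of the local relations is a surface relation. Section 4 realizes this presentation by a 3-manifold, which settles the case of finitely many primes. Section 5 drills out the remaining primes one at a time inside a fixed manifold. Section 6 moves the knots so that they obey the Chebotarev law. Section 7 shows that the roots of unity are necessary, and Section 8 compares the id\`elic theories. Section 9 contains remarks on the hypotheses.

The resemblance between Koch's presentations of Galois groups and Milnor's presentations of link groups was developed by Morishita \cite{Mor}, and the view of a prime above $\ell$ as a surface by Gropper \cite{Gro}. Sawin and Wood characterized the profinite limits of closed 3-manifold groups \cite{SW1}, and studied unramified extensions of global fields by related methods \cite{SW2}. Kucharczyk and Scholze \cite{KS} realized the absolute Galois groups of fields containing $\Q^{\rm ab}$ by compact Hausdorff spaces, and Connes and Consani \cite{CC} realized primes as periodic orbits in adelic spaces; these spaces are not 3-manifolds. We know of no earlier construction of a 3-manifold with the Galois theory of a given number field. Our surgery arguments adapt those of Turaev \cite{Tur} and of Cochran, Gerges and Orr \cite{CGO} on nilpotent quotients of closed 3-manifold groups. Lemma \ref{correct} uses the successive approximation familiar from the classification of Demushkin groups \cite{Lab}.

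\begin{nota}
Manifolds are smooth, compact and oriented, and 3-manifolds are connected. We put $[x,y]=xyx^{-1}y^{-1}$. Subgroups and generation in profinite groups are understood topologically, and $\Gamma^N$ is the subgroup generated by the $N$-th powers. The lower $\ell$-central series is $P_1(\Gamma)=\Gamma$, $P_{j+1}(\Gamma)=P_j(\Gamma)^\ell[P_j(\Gamma),\Gamma]$, and $\Gamma(\ell)$ is the maximal pro-$\ell$ quotient. A prime of $F$ means a finite prime. It is \emph{wild} if it lies in the set $S_\ell$ of primes above $\ell$, and \emph{tame} otherwise. We write $G_F$ and $G_v$ for the absolute Galois groups of $F$ and $F_v$, and fix maps $G_v\to G_F$. For a finite set of primes $S\supset S_\ell$, the ring of $S$-integers is $\O_S$, its class number is $h_S$, and $G_S$ is the Galois group of the maximal extension unramified at the primes outside $S$.
\end{nota}

\section{Levels and models}

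\subsection{Levels}

\begin{defn}
A \emph{level} is a class $\V$ of finite $\ell$-groups which contains $\Z/\ell$, is closed under subgroups, quotients and finite products, and has only finitely many $d$-generator members up to isomorphism for each $d$.
\end{defn}

For a discrete or profinite group $\Gamma$, let $\Gamma^\V$ be the inverse limit of its quotients in $\V$, and let $\V(\Gamma)$ be the kernel of $\Gamma\to\Gamma^\V$. If $\Gamma$ is finitely generated, then $\Gamma^\V$ is finite, and every surjection $\Gamma\to\Gamma'$ maps $\V(\Gamma)$ onto $\V(\Gamma')$. The main example is the level $\Pk$ of groups of \emph{$\ell$-class at most $k$}, that is, with $P_{k+1}=1$.

\begin{defn}
Let $N>2$ be a power of $\ell$. A level $\V$ is \emph{adapted to $N$} if its members have exponent dividing $N$, and if every finite $\ell$-group $E$ with $E/Z(E)\in\V$ satisfies $(xy)^N=x^Ny^N$ for all $x,y\in E$.
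\end{defn}

\begin{lem}\label{filt}
Let $R$ be a normal subgroup of a finitely generated pro-$\ell$ group $\Gamma$. Put $R_1=R$, $R_{j+1}=R_j^\ell[R_j,\Gamma]$ and $C_j=[R_j,\Gamma]$. Then $C_j/C_{j+1}$ is central in $\Gamma/C_{j+1}$ and is killed by $\ell$. The commutator map $R_j\times\Gamma\to C_j/C_{j+1}$ is bimultiplicative and is trivial on $R_j\times P_2(\Gamma)$.
\end{lem}

\begin{proof}
The inclusion $C_j\subset R_{j+1}$ gives centrality, and hence bimultiplicativity. Then $[u,x]^\ell\equiv[u^\ell,x]\equiv 1$ modulo $C_{j+1}$, and the last assertion follows.
\end{proof}

\begin{prop}\label{examples}
\begin{enumerate}
\item The level $\Pk$ is adapted to $\ell^k$ if $\ell$ is odd, and to $2^{k+1}$ if $\ell=2$.
\item Let $e>1$ be a power of $\ell$. The finite groups of exponent dividing $e$ form a level. It is adapted to the order $N$ of its largest $2$-generator member.
\end{enumerate}
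\end{prop}

\begin{proof}
(1) The members of $\Pk$ have exponent dividing $\ell^k$. Let $P_{k+1}(E)$ be central, and apply Lemma \ref{filt} with $R=\Gamma=E$, so that $C_{k+1}=1$. Write $N=\ell^m$. The Hall--Petrescu formula \cite[III.9.4]{Hup} gives
\[x^Ny^N=(xy)^N\prod_{i=2}^N c_i^{\binom Ni},\]
where $c_i$ lies in the $i$-th term of the lower central series, and hence in $C_{i-1}$. Since $\binom Ni$ has $\ell$-adic valuation $m-{\rm ord}_\ell(i)$, the $i$-th factor lies in $C_{m+i-1-{\rm ord}_\ell(i)}$. For $i\geq2$, the number $i-1-{\rm ord}_\ell(i)$ is nonnegative, and it is positive if $\ell$ is odd. So every factor is trivial.

(2) The finiteness condition is Zelmanov's solution of the restricted Burnside problem \cite{Zel}. If $E/Z(E)$ has exponent dividing $e$, then a subgroup $\langle x,y\rangle$ of $E$ has a central subgroup of some index $d$ dividing $N$. The transfer to this subgroup is the $d$-th power map. Hence the $d$-th and the $N$-th power maps are homomorphisms on $\langle x,y\rangle$.
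\end{proof}

\begin{lem}\label{power}
Let $\V$ be adapted to $N$ and let $\Phi$ be a free pro-$\ell$ group of finite rank. Then $\Phi^N\cap[\Phi,\Phi]\subset[\V(\Phi),\Phi]$.
\end{lem}

\begin{proof}
The group $\Phi/[\V(\Phi),\Phi]$ is an inverse limit of finite groups $E$ with $E/Z(E)\in\V$. So its $N$-th power map is an endomorphism with central image. An element $z\in\Phi^N\cap[\Phi,\Phi]$ is therefore congruent to a single power $x^N$ modulo $[\V(\Phi),\Phi]$. Since $\Phi^{\rm ab}$ is torsion-free, we have $x\in[\Phi,\Phi]$. An endomorphism with central image kills $[\Phi,\Phi]$, so $z\equiv1$.
\end{proof}

\subsection{Models}
Let $M$ be a closed 3-manifold and let $\K=(V_v)_v$ be a family of disjoint handlebodies in $M$ indexed by the primes of $F$. As in \cite{NU}, the members of the family may accumulate. For a finite set $S$, put $V_S=\bigcup_{v\in S}V_v$ and $X_S=M-{\rm Int}\,V_S$. Using a base point on one of the surfaces $\del V_v$, we define
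\[\Gal(M,\K)^\V:=\varprojlim_S\pi_1(X_S)^\V.\]

\begin{defn}\label{model}
A \emph{model of $F$ of level $\V$} is such a pair $(M,\K)$ with isomorphisms
\[\Theta:\Gal(M,\K)^\V\congto G_F^\V,\qquad \theta_v:\pi_1(\del V_v)^\V\congto G_v^\V\quad\text{for all }v,\]
satisfying the following conditions.
\begin{enumerate}
\item[(i)] For every finite $S$ and every $v\in S$, the map $\pi_1(\del V_v)^\V\to\pi_1(X_S)^\V$ is conjugate to the composite
\[\pi_1(\del V_v)^\V\overset{\theta_v}{\to}G_v^\V\to G_F^\V\overset{\Theta^{-1}}{\longrightarrow}\Gal(M,\K)^\V\to\pi_1(X_S)^\V.\]
\item[(ii)] For tame $v$, the handlebody $V_v$ is a solid torus, and $\theta_v$ sends a meridian to a generator of the inertia group and a longitude to a Frobenius element.
\end{enumerate}
We write $K_v$ for the core of a tame $V_v$, oriented by this longitude. A \emph{model of $\ell$-class $k$} is a model of level $\Pk$.
\end{defn}

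Dividing by the meridians outside $S$, we obtain $\pi_1(X_S)^\V\cong G_S^\V$ for every finite $S\supset S_\ell$. Thus the extensions of $F$ unramified outside $S$ with group in $\V$ correspond to the covers of $X_S$ with the same group. Ramification indices, residue degrees and decomposition laws of tame primes are preserved. In a model, each line of the following dictionary is an identification at level $\V$.
\[
\begin{tabular}{|c||c|}\hline
exterior $X_S$ & $\Spec\O_S$\\ \hline
surface $\del V_v$ & $\Spec F_v$\\ \hline
knot $K_v$ & tame prime $v$\\ \hline
meridian, longitude & generator of inertia, Frobenius element\\ \hline
\end{tabular}
\]

\section{Galois groups of number fields}

In Sections 3--6, we assume that $\V$ is adapted to $N$ and that $F$ contains $\mu_N$. Then $F$ is totally imaginary. We fix an identification $\mu_N=\Z/N$, so that the local invariants are isomorphisms $\inv_v:H^2(G_v,\Z/N)\congto\Z/N$.

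For a presentation $1\to R\to\Phi\to G\to1$ of a pro-$\ell$ group with $\Phi$ free, the transgression
\[\tg:\Hom(R/R^N[R,\Phi],\Z/N)\to H^2(G,\Z/N)\]
is surjective and is natural in the presentation. With $\ell$ in place of $N$, it is bijective when $R\subset P_2(\Phi)$. Our reference for these facts and for Galois cohomology is \cite{NSW}.

\subsection{Products of commutators}

\begin{lem}\label{correct}
Let $\Gamma$ be a pro-$\ell$ group generated by $a_1,b_1,\dots,a_g,b_g$, and let $R\subset P_2(\Gamma)$ be a normal subgroup. If $z\equiv\prod_i[a_i,b_i]$ modulo $[R,\Gamma]$, then $z=\prod_i[a_i',b_i']$ for some $a_i'\in Ra_i$ and $b_i'\in Rb_i$.
\end{lem}

\begin{proof}
In the notation of Lemma \ref{filt}, suppose that the congruence holds modulo $C_j$. For $u_i,w_i\in R_j$, that lemma and the inclusion $R\subset P_2(\Gamma)$ give
\[\prod_i[u_ia_i,w_ib_i]\equiv\prod_i[a_i,b_i]\cdot\prod_i[u_i,b_i][a_i,w_i]\mod C_{j+1}.\]
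The last product defines a homomorphism $R_j^{2g}\to C_j/C_{j+1}$, which is onto because the $a_i$ and $b_i$ generate $\Gamma$. So we can achieve the congruence modulo $C_{j+1}$. The new elements again generate $\Gamma$, and the process converges since $R_j\subset P_j(\Gamma)$.
\end{proof}

\subsection{Local theory}
Put $g_v=1$ for tame $v$, and $g_v=1+\frac12[F_v:\Q_\ell]$ for wild $v$.

\begin{prop}\label{local}
There is a presentation $1\to R_v\to\Phi_v\to G_v(\ell)\to1$, where $\Phi_v$ is free on $a_{v,i},b_{v,i}$ $(1\leq i\leq g_v)$ and $R_v$ is normally generated by an element $r_v$, such that:
\begin{enumerate}
\item $r_v\equiv\prod_i[a_{v,i},b_{v,i}]$ modulo $\Phi_v^N$;
\item $\inv_v(\tg\lambda)=\lambda(r_v)$ for every $\lambda\in\Hom(R_v/R_v^N[R_v,\Phi_v],\Z/N)$;
\item for tame $v$, the element $a_{v,1}$ generates inertia and $b_{v,1}$ is a Frobenius element.
\end{enumerate}
\end{prop}

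\begin{proof}
The group $G_v(\ell)$ has a presentation with generators $x_i,y_i$ $(1\leq i\leq g_v)$ and one relation
\[r=x_1^{s}\prod_i[x_i,y_i],\qquad N\mid s.\]
For wild $v$ this is Demushkin's theorem, with $s>2$ the number of $\ell$-power roots of unity in $F_v$. For tame $v$, the number $s+1$ is the norm of $v$, the element $x_1$ generates inertia, and $y_1$ is a Frobenius element. See \cite[Chapter VII, \S5]{NSW}.

By local duality, some cup product of two characters $G_v\to\Z/N$ has invariant $1$. Hence $\lambda\mapsto\inv_v(\tg\lambda)$ maps onto $\Z/N$. As $R_v/R_v^N[R_v,\Phi_v]$ is generated by $r$, there is a positive integer $u$ prime to $\ell$ with $\inv_v(\tg\lambda)=\lambda(r^u)$ for all $\lambda$.

For tame $v$, take $a_{v,1}=x_1^u$, $b_{v,1}=y_1$ and $r_v=a_{v,1}^s[a_{v,1},b_{v,1}]$. Raising the identity $y_1x_1^{-1}y_1^{-1}=x_1^{-s-1}r$ to the $u$-th power gives $r_v\equiv r^u$ modulo $[R_v,\Phi_v]$, as required.

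For wild $v$, take $r_v=r^u$. Modulo $[[\Phi_v,\Phi_v],\Phi_v]$ we have $(\prod[x_i,y_i])^u\equiv\prod[x_i^u,y_i]$. Lemma \ref{correct} with $R=[\Phi_v,\Phi_v]$ then gives a basis with $\prod[a_{v,i},b_{v,i}]=(\prod[x_i,y_i])^u$.
\end{proof}

Let $\Sigma_v$ be a closed surface of genus $g_v$, and name a standard system of generators of its fundamental group $a_{v,i},b_{v,i}$. The members of $\V$ have exponent dividing $N$, so (1) gives an isomorphism
\[\theta_v:\pi_1(\Sigma_v)^\V\congto G_v^\V.\]
We call the resulting map from $\pi_1(\Sigma_v)$ to $G_F^\V$, or to any quotient of it, the \emph{marking} at $v$.

\subsection{Global theory}

\begin{prop}\label{global}
Let $S\supset S_\ell$ be a finite set with $\ell\nmid h_S$, and let $\Phi$ be the free pro-$\ell$ group of rank $g=\sum_{v\in S}g_v$. There are a surjection $\Phi\to G_S(\ell)$ and lifts $\alpha_{v,i},\beta_{v,i}\in\Phi$ of the images of $a_{v,i},b_{v,i}$ $(v\in S)$, which generate $\Phi$, such that the elements $c_v=\prod_i[\alpha_{v,i},\beta_{v,i}]$ satisfy
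\[\prod_{v\in S}c_v\in\Phi^N,\qquad G_S^\V=\Phi^\V/\langle\!\langle c_v\mid v\in S\rangle\!\rangle.\]
\end{prop}

\begin{proof}
Put $G=G_S(\ell)$. The assumption $\ell\nmid h_S$ has three consequences. By class field theory, the images of the $G_v$ with $v\in S$ generate $G$. By Kummer theory, $H^1(G,\Z/\ell)\cong\O_S^\times/\ell$, which has dimension $\#S+\frac12[F:\Q]=g$. Finally, $H^2(G,\Z/\ell)\subset H^2(G_S,\mu_\ell)$ embeds in the Brauer group of $\O_S$, so the restriction
\begin{equation}\label{hasse}
H^2(G,\Z/\ell)\to\bigoplus_{v\in S}H^2(G_v,\Z/\ell)
\end{equation}
is injective \cite[Chapter VIII, \S3]{NSW}.

Choose a presentation $1\to R\to\Phi\to G\to1$. It is minimal, so $R\subset P_2(\Phi)$, and any choice of lifts $\alpha_{v,i},\beta_{v,i}$ generates $\Phi$. Such a choice defines maps $\Phi_v\to\Phi$ carrying $R_v$ into $R$. Let $\tilde r_v\in R$ be the image of $r_v$, so that $\tilde r_v\equiv c_v$ modulo $\Phi^N$.

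Let $\lambda\in\Hom(R/R^N[R,\Phi],\Z/N)$. The class $\tg\lambda$ has invariant $\lambda(\tilde r_v)$ at $v\in S$ by Proposition \ref{local} (2), and it has invariant $0$ at all other places. The sum of the local invariants of a global Brauer class is zero. Hence $\lambda(\prod\tilde r_v)=0$ for all $\lambda$, that is, $\prod\tilde r_v\in R^N[R,\Phi]$. It follows that $\prod c_v\in[R,\Phi]\Phi^N$. We now apply Lemma \ref{correct} to $\Gamma=\Phi/\Phi^N$, the image of $R$, and $z=1$. It allows us to change the lifts by elements of $R$ so that $\prod c_v\in\Phi^N$.

Define $\tilde r_v$ using the new lifts. If $\lambda\in\Hom(R/R^\ell[R,\Phi],\Z/\ell)$ kills every $\tilde r_v$, then $\tg\lambda$ lies in the kernel of \eqref{hasse}, so $\lambda=0$. Thus the $\tilde r_v$ normally generate $R$. They have the same images as the $c_v$ in $\Phi^\V$, which proves the second formula.
\end{proof}

\section{Finite sets of primes and the comparison theorem 1/2}

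\begin{thm}[The comparison theorem 1/2]\label{half}
Let $S\supset S_\ell$ be a finite set with $\ell\nmid h_S$. There are a 3-manifold $X$ with $\del X=\bigsqcup_{v\in S}\Sigma_v$ and an isomorphism $\pi_1(X)^\V\cong G_S^\V$, under which each map $\pi_1(\Sigma_v)\to\pi_1(X)^\V$ is conjugate to the marking.
\end{thm}

\begin{proof}
We use the notation of Proposition \ref{global}. Let $\Sigma$ be the connected sum of the $\Sigma_v$, a surface of genus $g$. Since $\prod c_v\in\Phi^N$, the elements $\alpha_{v,i},\beta_{v,i}$ define a surjection $\pi_1(\Sigma)\to\Phi^\V$, and hence a map $\Sigma\to B\Phi^\V$.

We first show that the image of $[\Sigma]$ in the finite $\ell$-group $H_2(\Phi^\V;\Z)$ is zero. By the universal coefficient theorem, it is enough to evaluate on $\Sigma$ the class of each central extension $E$ of $\Phi^\V$ by a finite cyclic $\ell$-group. Up to sign, the value is the product of the commutators of lifts to $E$ of the standard generators. Lift $\Phi\to\Phi^\V$ to a map $\Phi\to E$. This map kills $[\V(\Phi),\Phi]$, and the product in question is the image of $\prod c_v\in\Phi^N\cap[\Phi,\Phi]$. So it is trivial by Lemma \ref{power}.

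Oriented bordism equals integral homology in degrees at most three. Hence $\Sigma$ bounds a 3-manifold $Y$ over which the map to $B\Phi^\V$ extends. Choose $Y$ with $\dim H_1(Y;\F_\ell)$ minimal. We claim that $H_1(\Sigma;\F_\ell)\to H_1(Y;\F_\ell)$ is onto.

Otherwise some loop is nonzero in $H_1(Y,\Sigma;\F_\ell)$. Multiplying it by a loop of $\Sigma$, we obtain a knot $J\subset{\rm Int}\,Y$ with the same property which maps trivially to $\Phi^\V$. By duality, a class of $H_2(Y;\F_\ell)$ has intersection number one with $J$, so that $H_1(Y-J;\F_\ell)\cong H_1(Y;\F_\ell)$. An integral surgery on $J$ therefore replaces $H_1(Y;\F_\ell)$ by its quotient by $[J]$. The map to $B\Phi^\V$ extends over the new manifold, contrary to minimality.

The kernel of $H_1(\Sigma;\F_\ell)\to H_1(Y;\F_\ell)$ is Lagrangian, so the claim gives $\dim H_1(Y;\F_\ell)=g$. Thus $\pi_1(Y)^\V$ is a $g$-generator member of $\V$. It maps onto $\Phi^\V$, which is the largest such member, so $\pi_1(Y)^\V\cong\Phi^\V$.

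Finally, attach 2-handles to $Y$ along the curves that cut off the summands $\Sigma_v$ of $\Sigma$, and fill in the resulting sphere. These curves represent the $c_v$. We obtain a manifold $X$ with the required boundary and markings, and with $\pi_1(X)^\V=\Phi^\V/\langle\!\langle c_v\rangle\!\rangle=G_S^\V$.
\end{proof}

\section{Infinite links and the comparison theorem}

The manifolds given by Theorem \ref{half} for different sets $S$ are unrelated to one another. In this section we replace them by a nested sequence.

\subsection{Definitions}
For each $v$, choose a handlebody $V_v$ bounded by $-\Sigma_v$ in which, for each $i$, one of the curves $a_{v,i},b_{v,i}$ bounds a disc. We call these $g_v$ curves the \emph{meridians} of $V_v$. For tame $v$ we take $a_{v,1}$ to be the meridian.

Enumerate the primes as $v_1,v_2,\dots$, beginning with the wild ones and continuing in nondecreasing order of norm. Put $S_i=\{v_1,\dots,v_i\}$ and $\Sigma^{(i)}=\bigsqcup_{v\in S_i}\Sigma_v$. Let $Q_i$ be the quotient of $G_F^\V$ by the normal subgroup generated by the meridians of the $V_v$ with $v\notin S_i$. Then $Q_i=G_{S_i}^\V$ once $S_i\supset S_\ell$. Every $Q_i$ is finite, and $G_F^\V=\varprojlim Q_i$.

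We use functorial classifying spaces of abstract groups. Fix for each $v$ a map $\Sigma_v\to B(G_F^\V)$ inducing the marking. This gives compatible maps $\Sigma_v\to BQ_i$ for all $i$.

\begin{defn}
An \emph{$i$-manifold} is a 3-manifold $X$ with $\del X=\Sigma^{(i)}$ and a map $f:X\to BQ_i$ extending the given maps on the boundary. It is an \emph{$i$-realization} if $f$ induces an isomorphism $\pi_1(X)^\V\cong Q_i$. Two $i$-manifolds $X,X'$ are \emph{equivalent} if $X\cup -X'$ represents zero in $H_3(Q_i;\Z)$.
\end{defn}

We identify $i$-manifolds that differ by a diffeomorphism and a homotopy, both relative to the boundary. Equivalence means bordism over $BQ_i$ relative to the boundary. There are only finitely many equivalence classes, because $H_3(Q_i;\Z)$ is finite.

The \emph{filling} of an $i$-manifold $X$ is the $(i-1)$-manifold $\ol X=X\cup V_{v_i}$. Its map to $BQ_{i-1}$ exists because the meridians of $V_{v_i}$ die in $Q_{i-1}$, and it is unique up to homotopy because $BQ_{i-1}$ is aspherical. Filling preserves equivalence and carries realizations to realizations. Theorem \ref{half} gives $i$-realizations for all large $i$, and hence for all $i$.

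\subsection{Surgery}

\begin{lem}\label{rigid}
Let $(X,f)$ be an $i$-realization and $(X',f')$ an equivalent $i$-manifold. If $f'$ induces an isomorphism on $H_1(\,\cdot\,;\F_\ell)$, then $X'$ is a realization.
\end{lem}

\begin{proof}
Cohomology has coefficients in $\F_\ell$. Let $B$ be the mapping cylinder of $\Sigma^{(i)}\to BQ_i$. Then $f_*[X]=f'_*[X']$ in $H_3(B,\Sigma^{(i)};\Z)$.

The map $\pi_1(X')^\V\to Q_i$ is onto, since it is onto on Frattini quotients. Suppose that it is not injective. Then it lifts to a surjection onto a central extension $E\in\V$ of $Q_i$ by $\Z/\ell$. The class $e\in H^2(B)$ of $E$ satisfies $f'^*e=0$. In particular $e$ vanishes on $\Sigma^{(i)}$, so it lifts to $\tilde e\in H^2(B,\Sigma^{(i)})$. The class $f'^*\tilde e$ comes from $H^1(\Sigma^{(i)})$, and after changing the lift we may assume $f'^*\tilde e=0$. For every $a\in H^1(B)$ we then have
\[\langle f^*\tilde e\cup f^*a,[X]\rangle=\langle f'^*\tilde e\cup f'^*a,[X']\rangle=0.\]
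Since $f^*:H^1(B)\to H^1(X)$ is onto, Poincar\'e duality gives $f^*\tilde e=0$. Hence $f^*e=0$, and $\pi_1(X)\to Q_i$ lifts to $E$. As $E\in\V$, the lift factors through $\pi_1(X)^\V=Q_i$. Thus $E\cong Q_i\times\Z/\ell$, which gives $\dim H_1(X';\F_\ell)>\dim H_1(Q_i;\F_\ell)$, a contradiction.
\end{proof}

\begin{lem}[cf.\ \cite{CGO}]\label{surgery}
If $X$ and $X'$ are equivalent $i$-realizations, then $X'$ is obtained from $X$ by surgery on a framed link $J$, and the two maps to $BQ_i$ extend over the trace of the surgery. In particular the components of $J$ lie in $\V(\pi_1(X))$.
\end{lem}

\begin{proof}
Take a connected bordism over $BQ_i$, built from $X\times I$ with handles of index $1$, $2$ and $3$. The 1-handles form a boundary connected sum of $X\times I$ with copies of $S^1\times D^3$. Since $\pi_1(X)\to Q_i$ is onto, we may slide their feet so that each of these circles maps trivially to $Q_i$. We can then replace each $S^1\times D^3$ by $D^2\times S^2$, keeping a map to $BQ_i$. This trades the 1-handles for 2-handles. The same argument from the side of $X'$ removes the 3-handles.
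\end{proof}

\begin{prop}[Drilling]\label{drill}
Let $X$ be an $(i-1)$-realization, and let $Z$ be an $i$-realization whose filling is equivalent to $X$. Then $X$ is the filling of an $i$-realization equivalent to $Z$.
\end{prop}

\begin{proof}
Put $v=v_i$. By Lemma \ref{surgery}, the manifold $X$ is obtained by surgery on a link $J\subset\ol Z$ whose components lie in $\V(\pi_1(\ol Z))$. By general position we may assume $J\subset{\rm Int}\,Z$.

The group $\V(\pi_1(Z))$ maps onto $\V(\pi_1(\ol Z))$, and the kernel of $\pi_1(Z)\to\pi_1(\ol Z)$ is normally generated by the meridians of $V_v$. So band sums with copies of these meridians will put each component of $J$ into $\V(\pi_1(Z))$. Such band sums are realized by isotopies in $\ol Z$ across meridian discs, so they do not change the surgered manifold $X$.

Now the map $Z\to BQ_i$ extends over the trace of the surgery on $J$ in $Z$. The other end of this trace is an $i$-manifold $X'$ equivalent to $Z$, with $X'\cup V_v=X$. The map on its filling is the given map on $X$, because an extension to $BQ_{i-1}$ over 2-handles is unique up to homotopy.

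It remains to verify the hypothesis of Lemma \ref{rigid}. We use coefficients in $\F_\ell$. The image of $\pi_1(X')$ in $Q_i$ maps onto $Q_{i-1}$, and contains conjugates of the meridians of $V_v$, which normally generate $\Ker(Q_i\to Q_{i-1})$. So $H_1(X')\to H_1(Q_i)$ is onto. The exact sequence
\[H_2(X)\to H_2(V_v,\del V_v)\to H_1(X')\to H_1(X)\to0\]
gives $\dim H_1(X')=\dim H_1(Q_{i-1})+g_v-r$, where $r$ is the rank of the first map. By Poincar\'e duality, $r$ is the rank of $H^1(X,\del X)\to H^1(V_v)$. The image of the latter map consists of the restrictions, along the marking at $v$, of those characters of $Q_{i-1}$ that vanish on the markings at $v_1,\dots,v_{i-1}$. Thus $r$ depends only on $Q_{i-1}$ and the markings. The same formula therefore holds for $Z\subset\ol Z$, and we get $\dim H_1(X')=\dim H_1(Z)=\dim H_1(Q_i)$.
\end{proof}

\subsection{The comparison theorem}
Call an $i$-realization \emph{extendable} if, for every $j\geq i$, it is equivalent to the iterated filling of some $j$-realization. By repeated use of Proposition \ref{drill}, it is then \emph{equal} to the iterated filling of some $j$-realization.

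\begin{lem}\label{extend}
There is an extendable $0$-realization. Every extendable $(i-1)$-realization is the filling of an extendable $i$-realization.
\end{lem}

\begin{proof}
Choose a $j$-realization for each $j$. Infinitely many of their iterated fillings at stage $0$ lie in one equivalence class, and that class is extendable. For the second assertion, let $X$ be extendable, and choose for each $j\geq i$ a $j$-realization that fills to $X$. Infinitely many of their fillings at stage $i$ are equivalent to a single realization $Z$, which is then extendable. Apply Proposition \ref{drill} to $X$ and $Z$.
\end{proof}

\begin{thm}[The comparison theorem]\label{comparison}
Let $\V$ be a level adapted to $N$. Every number field $F$ containing $\mu_N$ has a model of level $\V$. There is such a model with $M=S^3$ if and only if $\ell\nmid h_{S_\ell}$.
\end{thm}

\begin{proof}
Lemma \ref{extend} gives $i$-realizations $M=X_0\supset X_1\supset\cdots$, each the filling of the next. The handlebody $V_{v_i}$ lies in the interior of $X_{i-1}$, so the $V_v$ are disjoint. The isomorphisms $\pi_1(X_i)^\V\cong Q_i$ are compatible up to conjugation. Conjugating them one after another, we make them compatible, and their limit is $\Theta$. Conditions (i) and (ii) hold by the definition of an $i$-manifold and by Proposition \ref{local} (3).

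If a model has $M=S^3$, then $H_1(X_{S_\ell};\F_\ell)$ is generated by the boundary. So $G_{S_\ell}^{\rm ab}/\ell$ is generated by the decomposition groups of the wild primes, which means $\ell\nmid h_{S_\ell}$.

Conversely, suppose $\ell\nmid h_{S_\ell}$, and let $X$ be given by Theorem \ref{half} for $S=S_\ell$. The map $H_1(\del X;\F_\ell)\to H_1(X;\F_\ell)$ is onto, and its kernel $\Lambda$ is Lagrangian. We claim that $\Lambda$ has a complement spanned by one vector from each pair of the symplectic basis $(a_t,b_t)$, where $t$ runs through the pairs $(v,i)$. Indeed, let $A$ be the span of all the $a_t$, and choose a set $T$ of indices so that the $a_t$ with $t\in T$ span a complement of $\Lambda\cap A$ in $A$. Let $A'$ be spanned by these vectors and by the $b_t$ with $t\notin T$. Then $\Lambda\cap A'$ is orthogonal to $A$, so it lies in $\Lambda\cap A\cap A'=0$.

Take these basis vectors of $A'$ as the meridians of the wild handlebodies. Then $H_1(Q_0;\F_\ell)=0$, so $Q_0$ is trivial. Hence $S^3$ is a $0$-realization and all $0$-realizations are equivalent. We may therefore begin with $X_0=S^3$.
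\end{proof}

Proposition \ref{examples} (2) gives the following case, in which the class is unbounded.

\begin{cor}
For every prime power $e$ there is an integer $N$ such that every number field containing $\mu_N$ has a model for the level of all finite groups of exponent dividing $e$. \qed
\end{cor}

\section{The Chebotarev law}

A sequence of disjoint knots $(K_j)$ in $M$ \emph{obeys the Chebotarev law} \cite{McM} if the following holds. For every $m$, every surjection $\rho$ from $\pi_1(M-\bigcup_{j\leq m}K_j)$ onto a finite group $A$, and every conjugacy class $C\subset A$, the set of $j>m$ with $\rho([K_j])=C$ has natural density $\#C/\#A$. Such a link is stably generic \cite[Theorem 3]{Uek}, and so it is very admissible in the sense of \cite{NU}.

A model inherits this law from $F$ for the groups $A\in\V$. In this section we take $\V=\Pk$ and obtain the law for all finite groups. The first lemma is a modulo $\ell$ form of a standard property of the Johnson filtration of pure braids.

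\begin{lem}\label{johnson}
Let $T$ be a compact connected planar surface with a base point on $\del T$. Put $\pi=\pi_1(T)$, and let $\MC$ be the mapping class group of $T$ relative to $\del T$. If $\varphi\in P_j(\MC)$, then $\varphi(p)p^{-1}\in P_j(\pi)$ for every path $p$ from the base point to $\del T$.
\end{lem}

\begin{proof}
Put $\lambda_p(\varphi)=\varphi(p)p^{-1}$, so that $\lambda_p(\psi\varphi)=\psi(\lambda_p(\varphi))\lambda_p(\psi)$. Let $\MC_j$ be the subgroup on which all the $\lambda_p$ take values in $P_j(\pi)$. The group $\pi$ is generated by loops that follow a path $p$, go round a boundary component, and return. A mapping class $\varphi$ conjugates such a loop by $\lambda_p(\varphi)$. Hence $\MC_j$ acts trivially on $\pi/P_{j+1}(\pi)$. In particular $\MC=\MC_1$ acts trivially on $\pi/P_2(\pi)$, and therefore on every $P_j(\pi)/P_{j+1}(\pi)$. For $\varphi\in\MC_j$ and $\psi\in\MC$ we get, modulo $P_{j+1}(\pi)$,
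\[\lambda_p(\psi\varphi)\equiv\lambda_p(\varphi)\lambda_p(\psi)\equiv\lambda_p(\varphi\psi),\qquad \lambda_p(\varphi^\ell)\equiv\lambda_p(\varphi)^\ell\equiv1.\]
Thus $\MC_j^\ell[\MC_j,\MC]\subset\MC_{j+1}$, and $P_j(\MC)\subset\MC_j$ by induction.
\end{proof}

\begin{lem}\label{push}
Let $v=v_i$ be tame, let $X$ be an extendable $i$-realization, and let $\gamma\in\pi_1(\ol X)$ be represented by the core of $V_v$. For every $\gamma'\in\gamma P_{k+1}(\pi_1(\ol X))$, there is an extendable $i$-realization with the same filling $\ol X$ in which the core of $V_v$ represents $\gamma'$.
\end{lem}

\begin{proof}
Choose a planar surface $T\subset{\rm Int}\,\ol X$ which meets $V_v$ in a single meridian disc $D\subset{\rm Int}\,T$, and such that $\pi_1(T)\to\pi_1(\ol X)$ is onto. A thin ribbon along a bouquet of circles will do. Thicken it to $T\times I$, meeting $V_v$ in $D\times I$, and put $T^\circ=T-{\rm Int}\,D$.

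Lift $\gamma^{-1}\gamma'$ to $c\in P_{k+1}(\pi_1(T))$. View $T$ as a subset of the plane, and replace $D\times I$ by the tube traced out in $T\times I$ when $D$ moves along $c$ without rotating. We obtain a new solid torus in $\ol X$, with boundary identified with $\Sigma_v$, whose core represents $\gamma'$. Let $X'$ be its exterior.

The manifold $X'$ is obtained from $X$ by removing the handlebody $T^\circ\times I$ and regluing it with a twist on $T^\circ\times\{1\}$ by the disc-pushing map $\varphi$ of $c$. Disc pushing is a homomorphism from $\pi_1(T)$ to the mapping class group $\MC$ of $T^\circ$, for a suitable order of composition. Hence $\varphi\in P_{k+1}(\MC)$. By Lemma \ref{johnson}, the two gluings induce the same surjection
\[\pi_1(\del(T^\circ\times I))\to\pi_1(T^\circ)^{\Pk}.\]
So the map to $BQ_i$ extends over the reglued handlebody, and van Kampen's theorem shows that $X'$ is a realization. The two maps $\ol X\to BQ_{i-1}$ agree outside the handlebody $T\times I$, so they are homotopic relative to the boundary.

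For $j>i$, write $X$ as the iterated filling of a $j$-realization $Z$. By general position we may isotope $V_{v_{i+1}},\dots,V_{v_j}$ off $T^\circ\times I$. The same regluing then turns $Z$ into a $j$-realization that fills to $X'$. Thus $X'$ is extendable.
\end{proof}

\begin{thm}\label{cheb}
For $\V=\Pk$, the model in Theorem \ref{comparison} can be chosen, with the same $M$, so that the knots $K_v$ obey the Chebotarev law when ordered by the norm of $v$.
\end{thm}

\begin{proof}
We make the construction random. Suppose that an extendable $X_{i-1}$ has been chosen and that $v_i$ is tame. Lemma \ref{extend} gives a first choice of $X_i$, with core $\gamma\in\pi=\pi_1(X_{i-1})$. Let $\ol\pi$ be the finite quotient of $\pi$ by the intersection of its subgroups of index at most $i$. Choose an element of the image of $\gamma P_{k+1}(\pi)$ in $\ol\pi$ uniformly at random, and use Lemma \ref{push} to make the core represent it. We fix one outcome of the lemmas for each of the finitely many choices. Every resulting sequence $(X_i)$ gives a model.

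Condition on the choices up to a stage $j\geq\#S_\ell$. Let $\rho:\pi_1(X_j)\to A$ be a surjection onto a finite group, and let $C\subset A$ be a conjugacy class. The group $A^{\Pk}$ is a quotient of $Q_j$, so it is the Galois group of an extension of $F$. For a coset $x\in A^{\Pk}=A/P_{k+1}(A)$, put
\[\psi(x)=\#(x\cap C)/\#P_{k+1}(A).\]
This is a class function with mean value $\#C/\#A$.

For large $i$, the restriction of $\rho$ to $\pi_1(X_{i-1})$ factors through $\ol\pi$. Given the earlier choices, the image of the core of $V_{v_i}$ in $A$ is thus uniformly distributed on a coset in the Frobenius class of $v_i$. It lies in $C$ with conditional probability $\psi({\rm Frob}_{v_i})$. By the Chebotarev density theorem for $F$, the averages of these probabilities tend to $\#C/\#A$. By the strong law of large numbers for bounded martingale differences, the set of $i$ with $\rho([K_{v_i}])=C$ almost surely has the same density.

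There are only countably many finite histories, and countably many pairs $(\rho,C)$ for each. So almost every outcome satisfies all these conditions at once. Finally, the fundamental group of the complement in $M$ of any finite set of the knots is a quotient of some $\pi_1(X_j)$.
\end{proof}

\section{Roots of unity and the main theorem}

We now drop the standing assumptions of Sections 3--6.

\begin{thm}[The main theorem]\label{main}
A number field $F$ has a model of $\ell$-class $k$ if and only if it contains the $2\ell^k$-th roots of unity. In that case the model can be chosen so that the knots $K_v$, ordered by the norm of $v$, obey the Chebotarev law, and hence form a very admissible link. One can in addition take $M=S^3$ if and only if $\ell$ does not divide the class number of $\O_F[1/\ell]$.
\end{thm}

\begin{proof}
If $\mu_{2\ell^k}\subset F$, all the assertions follow from Proposition \ref{examples} (1) and Theorems \ref{comparison} and \ref{cheb}.

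Conversely, suppose that $F$ has a model, and put $n=\ell^k$. For a tame prime $v$ of norm $q_v$, the isomorphism $\theta_v$ and local class field theory give $F_v^\times/n\cong(\Z/n)^2$. Hence $q_v\equiv1\bmod n$. So almost all primes split completely in $F(\mu_n)$, and $\mu_n\subset F$. This finishes the proof for odd $\ell$.

Let $\ell=2$ and suppose $\mu_{2n}\not\subset F$. Then infinitely many tame primes satisfy $q_v\not\equiv1\bmod 2n$; call them \emph{exceptional}. Fix a generator $\zeta$ of $\mu_n$. Kummer theory and $\theta_v$ identify $F_v^\times/n$ with $H^1(\del V_v;\Z/n)$. Let $\omega_v$ be the cup product form on this group. For $a,b\in F^\times$, the Kummer characters define classes on $X_S$ for all large $S$, so
\begin{equation}\label{stokes}
\sum_{v\in S}\omega_v(a,b)=0.
\end{equation}
For tame $v$, define $t_v(a,b)\in\Z/n$ by
\[\zeta^{t_v(a,b)}\equiv\bigl(b^{v(a)}a^{-v(b)}\bigr)^{(q_v-1)/n}\mod v.\]
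Both $t_v$ and $\omega_v$ are perfect alternating forms on $(\Z/n)^2$, so $\omega_v=u_vt_v$ with $u_v\in(\Z/n)^\times$. By the formula for the tame symbol \cite[Chapter V, \S3]{Neu}, the $n$-th Hilbert symbol at an exceptional prime is $(-1)^{v(a)v(b)}\zeta^{t_v(a,b)}$.

Choose a modulus $\mathfrak m$, supported at the wild and real places, such that every element congruent to $1$ modulo $\mathfrak m$ is an $n$-th power at all these places. By the pigeonhole principle, there are three exceptional primes $\mathfrak p_1,\mathfrak p_2,\mathfrak p_3$ with the same unit $u_v$ and the same ray class modulo $\mathfrak m$. Write $\mathfrak p_1\mathfrak p_2^{-1}=(a)$ and $\mathfrak p_3\mathfrak p_2^{-1}=(b)$ with $a\equiv b\equiv1$ modulo $\mathfrak m$. Away from these three primes, both $\omega_v(a,b)$ and the Hilbert symbol of $a,b$ are trivial. So \eqref{stokes} gives $\sum_i t_{\mathfrak p_i}(a,b)=0$. The product of all the Hilbert symbols of $a,b$ is then the sign contributed by $\mathfrak p_2$, namely $-1$. This contradicts Hilbert's reciprocity law.
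\end{proof}

\section{The global reciprocity laws}

Let $(M,\K)$ be a model of $F$ of $\ell$-class $k$, and put $n=\ell^k$. In this section, homology and cohomology have coefficients in $\Z/n$.

We take the definitions of \cite[Section 5]{NU} with these coefficients, allowing the finitely many wild handlebodies. The \emph{id\`ele group} $I_{M,\K}$ is the restricted product of the groups $H_1(\del V_v)$ with respect to the subgroups generated by the tame meridians. Put $H_2(M,\K)=\varinjlim_S H_2(M,V_S)$. The boundary maps $H_2(M,V_S)\cong H_2(X_S,\del X_S)\to H_1(\del X_S)$ induce
\[\Delta:H_2(M,\K)\to I_{M,\K},\]
whose image is the \emph{principal id\`ele group}. A class coming from $H_2(M,V_S)$ has meridional components outside $S$. The inclusions of the surfaces $\del V_v$ induce the \emph{reciprocity map} $\rho:I_{M,\K}\to\varprojlim_S H_1(X_S)$, and $\rho\circ\Delta=0$.

\begin{thm}[Comparison of the reciprocity laws]\label{idele}
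Let $I_F$ be the id\`ele group of $F$. The model induces an isomorphism of exact sequences
\[\xymatrix{
0\ar[r]&H_2(M,\K)\ar[r]^-{\Delta}\ar[d]^{\cong}&I_{M,\K}\ar[r]^-{\rho}\ar[d]^{\cong}&\varprojlim_S H_1(X_S)\ar[r]\ar[d]^{\cong}&0\\
0\ar[r]&F^\times/n\ar[r]&I_F/n\ar[r]^-{\rm Artin}&G_F^{\rm ab}/n\ar[r]&0.}\]
\end{thm}

\begin{proof}
By Theorem \ref{main}, the field $F$ is totally imaginary and contains $\mu_n$. The lower row is therefore exact by class field theory and Kummer theory. The maps $\theta_v$ and local reciprocity give isomorphisms $H_1(\del V_v)\cong F_v^\times/n$, under which a tame meridian generates the image of the units. They define the middle vertical map, and $\Theta$ defines the right one. The right square commutes by condition (i) and the compatibility of local and global reciprocity. Thus $\rho$ is onto and $\Ker\rho\cong F^\times/n$.

Let $S\supset S_\ell$ satisfy $\ell\nmid h_S$. The elements of $\Ker\rho$ that are meridional outside $S$ correspond to $\O_S^\times/n$, and $\Delta$ maps $H_2(M,V_S)$ into this subgroup. By Poincar\'e duality and Kummer theory,
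\[H_2(M,V_S)\cong H^1(X_S)\cong\Hom(G_S,\Z/n)\cong\O_S^\times/n,\]
so the two groups have the same order. The map $H_2(M,V_S)\to H_1(\del X_S)$ is Poincar\'e dual to the restriction $H^1(X_S)\to H^1(\del X_S)$. This is injective, because the decomposition groups at $S$ generate $G_S(\ell)$. Hence $\Delta$ is a bijection between the two groups, and we pass to the limit over $S$.
\end{proof}

Thus an element of $F^\times$ modulo $n$-th powers is a Seifert surface modulo $n$. In the 3-sphere we obtain the following.

\begin{cor}
Suppose $M=S^3$, and fix a generator $\zeta$ of $\mu_n$. For each tame $v$ there is an element $\varpi_v\in F^\times$, whose valuation is prime to $\ell$ at $v$ and divisible by $n$ at the other tame primes, such that
\[\Bigl(\frac{\varpi_v}{w}\Bigr)_n=\zeta^{\lk(K_v,K_w)}\qquad\text{for all tame }w\neq v.\]
\end{cor}

\begin{proof}
The linking number with $K_v$ defines a character $G_F\to\Z/n$ through $\Theta$. It is totally ramified at $v$. At a tame $w\neq v$ it is unramified and takes the value $\lk(K_v,K_w)$ on the Frobenius element. Let $\varpi_v$ be the corresponding Kummer class.
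\end{proof}

\section{Remarks}

\subsection{Cyclotomic fields and the rationals}
If $\ell=2$ or $\ell$ is regular, the class number of $\Q(\zeta_{2\ell^k})$ is prime to $\ell$ \cite[Theorem 10.4]{Was}. This field therefore has a model of $\ell$-class $k$ in $S^3$. Every number field acquires a model after a cyclotomic extension. On the other hand, Theorem \ref{main} shows that $\Q$ has no model for any $\ell$ and $k$, and that no number field has models for all $k$. So the restriction to a finite depth cannot be removed.

\subsection{The wild primes}
A model forces $2\,{\rm genus}(\del V_v)=\dim F_v^\times/\ell=[F_v:\Q_\ell]+2$ for wild $v$. Hence a wild prime can never be a knot.

The same count shows why we consider only $\ell$-groups. Suppose that Definition \ref{model} were satisfied, with solid tori at almost all primes, for a class of finite groups containing $\Z/\ell$ and $\Z/\ell'$ with $\ell\neq\ell'$. Then $\mu_\ell\subset F$, as in the proof of Theorem \ref{main}. For $v\mid\ell$, twice the genus would equal both $\dim F_v^\times/\ell>2$ and $\dim F_v^\times/\ell'\leq2$, which is impossible.

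\subsection{Other levels}
Let $N$ be the number of $\ell$-power roots of unity in $F$. For the levels $\Pk$, our results show that a model exists exactly when $N>2$ and the level is adapted to $N$. For a general level we have proved only that this condition is sufficient, and we do not know whether it is always necessary.

\end{document}
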